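# A triangle invariant for the Latorre–Ugarte–Villacampa Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Latorre, Ugarte and Villacampa constructed a one-parameter family of pairwise non-isomorphic 8-dimensional nilpotent Lie algebras with complex structures. We give a short proof of their theorem. Each algebra determines three complex numbers, up to order and a common factor. They are the vertices of an isosceles triangle, and the parameter is the shape of that triangle. The same proof shows that the algebras remain non-isomorphic after complexification.

## 1. The theorem and earlier work

For $a,b\in\mathbb R$, let $\mathfrak g_{a,b}$ be the real Lie algebra with basis $x,y,z,u,v,p,q,c$ and brackets

$$
\begin{aligned}
{}[x,z]&=u, & [y,z]&=v, & [x,y]&=2a\,q,\\
[x,u]&=3p-2b\,c,\quad & [y,u]&=q, & [z,u]&=2q,\\
[x,v]&=q, & [y,v]&=p-2b\,c,\quad & [z,v]&=-2p,\\
[x,p]&=c, & [y,q]&=c, & [u,v]&=-2c.
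\end{aligned}\tag{1}
$$

All other pairs of basis vectors commute. This is exactly the algebra $\mathfrak g_{a,b}$ of [1]: our basis is the negative of the basis dual to the forms $e^1,\dots,e^8$ used there.

**Theorem.** Every $\mathfrak g_{a,b}$ is nilpotent and admits a complex structure. Moreover, the following are equivalent:

1. $\mathfrak g_{a,b}\cong\mathfrak g_{a',b'}$;
2. $\mathfrak g_{a,b}\otimes\mathbb C\cong\mathfrak g_{a',b'}\otimes\mathbb C$ as complex Lie algebras;
3. $|a'|=r|a|$ and $|b'|=r|b|$ for some $r>0$.

In particular, the algebras $\mathfrak g_{a,1}$, $a\in[0,\infty)$, are pairwise non-isomorphic nilpotent Lie algebras admitting complex structures.

**Corollary.** There are infinitely many real homotopy types of 8-dimensional nilmanifolds admitting a complex structure.

**Previously known results.** The family, its complex structures, the real statements of the Theorem, and the Corollary are due to Latorre, Ugarte and Villacampa [1, Proposition 3.1, Theorem 3.2, Remark 3.3, Theorem 4.2]. They note that the dimensions of the central series and of the cohomology groups do not separate the algebras. They therefore write an isomorphism as an unknown $8\times8$ matrix and solve the polynomial equations for its entries in three successive lemmas [1, Lemmas 3.4–3.6].

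The same authors later treated a different family by the same method [2], obtaining also infinitely many complex homotopy types. In [3] they classified all 8-dimensional nilpotent Lie algebras with one-dimensional centre that admit a complex structure. The present family appears there as $\mathfrak g_{11}^{\alpha,\beta}$. I know of no earlier proof for this family that is simpler than the one in [1]. Two-step algebras offer no shortcut to the Corollary, since in dimension 8 they form only finitely many isomorphism classes (see [4]).

**What is new.** We replace the matrix elimination by an explicit invariant: the similarity class of the possibly degenerate triangle with vertices

$$-2a,\qquad a-ib,\qquad a+ib.$$

The only calculations needed are the intersection of two plane conics, one of them a pair of lines, and two double brackets. The proof uses no classification and no result of [1–3].

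We also obtain the implication (2)⇒(3). It is not contained in [1], whose Lemma 3.5 uses that a sum of real squares vanishes only trivially.

Sections 2 and 3 prove the Theorem, and Section 4 deduces the Corollary. An appendix gives short proofs of the two existence theorems for Hermitian metrics in [1].

## 2. The algebras and their complex structures

Give $x,y,z,u,v,p,q,c$ the weights $1,1,1,2,2,3,3,4$. Every term of a bracket in (1) has weight at least the sum of the weights of the two arguments. So the Jacobi identity needs checking only on triples of total weight at most 4.

For $(x,y,z)$ it reads $q-q=0$. For the other triples, the operators $[\operatorname{ad}_x,\operatorname{ad}_y]$, $[\operatorname{ad}_x,\operatorname{ad}_z]$, $[\operatorname{ad}_y,\operatorname{ad}_z]$ send $(u,v)$ to $(0,0)$, $(0,-2c)$, $(2c,0)$ respectively, and so do $\operatorname{ad}_{2aq}$, $\operatorname{ad}_u$, $\operatorname{ad}_v$.

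From now on write $\mathfrak g=\mathfrak g_{a,b}\otimes\mathbb C$. Its lower central series is

$$
\mathfrak g^2=\langle u,v,p,q,c\rangle,\qquad 
\mathfrak g^3=\langle p,q,c\rangle,\qquad 
\mathfrak g^4=\langle c\rangle,\qquad \mathfrak g^5=0 .
$$

In particular $\mathfrak g_{a,b}$ is nilpotent.

A complex structure on $\mathfrak g_{a,b}$ is the same as a complex subalgebra $\mathfrak h\subset\mathfrak g$ with $\mathfrak g=\mathfrak h\oplus\bar{\mathfrak h}$, namely its $i$-eigenspace. Let $\mathfrak h$ be spanned by

$$A=x+iy,\qquad B=u+iv,\qquad C=p+iq,\qquad D=z+2ic.$$

Clearly $\mathfrak g=\mathfrak h\oplus\bar{\mathfrak h}$. By (1),

$$[A,D]=B,\qquad [A,B]=2C,\qquad [B,D]=2iC,\qquad [C,\mathfrak h]=0. \tag{2}$$

So $\mathfrak h$ is a subalgebra. It defines the complex structure $J_{a,b}$ of [1]. The centre of $\mathfrak g_{a,b}$ is the line $\mathbb Rc$, so this structure is strongly non-nilpotent: the centre contains no non-zero $J_{a,b}$-invariant subspace.

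## 3. The isomorphism classes

The implication (1)⇒(2) of the Theorem is trivial. For (3)⇒(1), let $\rho\in\mathbb R\setminus\{0\}$ and $\varepsilon=\pm1$. The basis

$$\varepsilon\rho x,\ \ \rho y,\ \ \rho z,\ \ \varepsilon\rho^2u,\ \ \rho^2v,\ \ \rho^3p,\ \ \varepsilon\rho^3q,\ \ \varepsilon\rho^4c$$

satisfies the bracket relations with parameters $(a/\rho,\ \varepsilon b/\rho)$.

It remains to prove (2)⇒(3). Let $f:\mathfrak g\to\mathfrak g'=\mathfrak g_{a',b'}\otimes\mathbb C$ be an isomorphism. Primes denote the corresponding objects of $\mathfrak g'$.

### Step 1. Four lines

Let $T\equiv\xi x+\eta y+\zeta z \pmod{\mathfrak g^2}$. Then $[T,p]=\xi c$ and $[T,q]=\eta c$, while modulo $c$

$$[T,u]\equiv3\xi p+(\eta+2\zeta)q,\qquad [T,v]\equiv(\eta-2\zeta)p+\xi q .$$

Hence

$$[T,[T,u]]=(3\xi^2+\eta^2+2\eta\zeta)\,c,\qquad [T,[T,v]]=2\xi(\eta-\zeta)\,c .$$

Both vanish exactly when $\xi=\eta(\eta+2\zeta)=0$ or $\eta-\zeta=\xi^2+\eta^2=0$. Thus the condition

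$$[T,[T,\mathfrak g^2]]=0 \tag{$*$}$$

holds if and only if $T$ is congruent modulo $\mathfrak g^2$ to a multiple of one of

$$z,\qquad t_0=z-2y,\qquad t_1=z+y+ix,\qquad t_2=z+y-ix .$$

Of these four lines in $\mathfrak g/\mathfrak g^2$, only that of $z$ satisfies $[T,\mathfrak g^3]=0$.

Isomorphisms preserve both conditions. So, modulo $\mathfrak g'^2$, we have $f(z)\equiv\rho z'$ and $f(t_k)\equiv\rho_kt'_{\sigma(k)}$ for a permutation $\sigma$ and non-zero scalars $\rho,\rho_k$. The $t_k$ form a basis of $\mathfrak g/\mathfrak g^2$ with $t_0+t_1+t_2=3z$, and likewise in $\mathfrak g'$. Therefore every $\rho_k$ equals $\rho$.

Put $s_k=t_{k+1}-t_{k+2}$, with indices modulo 3. We have shown that

$$f(t_k)\equiv\rho\,t'_{\sigma(k)},\qquad f(s_k)\equiv\operatorname{sgn}(\sigma)\,\rho\,s'_{\sigma(k)}\pmod{\mathfrak g'^2}. \tag{3}$$

### Step 2. Three numbers

Let $(w_0,w_1,w_2)=(-2a,\ a-ib,\ a+ib)$.

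**Claim.** If $T\equiv t_k$ and $S\equiv s_k\pmod{\mathfrak g^2}$, then $[T,[T,S]]=8i\,w_k\,c$.

*Proof.* First let $T=t_k$ and $S=s_k$. Since $s_0=2ix$ and $s_1=3y-ix$, the bracket table gives

$$
\begin{aligned}
{}[t_0,[t_0,s_0]]&=[z-2y,\ -2iu+8ia\,q]=-16ia\,c,\\
[t_1,[t_1,s_1]]&=[z+y+ix,\ iu-3v+8ia\,q]\\
&=i(3ip+3q-2ib\,c)-3(-p+iq-2b\,c)+8ia\,c=8(b+ia)\,c .
\end{aligned}
$$

The case $k=2$ follows by conjugation, because $t_2=\bar t_1$ and $s_2=-\bar s_1$.

Now let $T$ and $S$ be general. By $(*)$, changing $S$ by an element of $\mathfrak g^2$ has no effect, so we may take $S=s_k$. Write $T=t_k+m$ with $m\in\mathfrak g^2$. Since $\mathfrak g^5=0$,

$$[T,[T,s_k]]-[t_k,[t_k,s_k]]=[m,[t_k,s_k]]+[t_k,[m,s_k]], \tag{4}$$

and this depends only on $m$ modulo $\mathfrak g^3$. We have $[x,t_k]\equiv u$ and $[y,t_k]\equiv v\pmod{\mathfrak g^3}$, so we may assume that $m=[W,t_k]$ for some $W\in\mathfrak g$. As $\operatorname{ad}_W$ is a derivation, the right side of (4) then equals

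$$\big[W,[t_k,[t_k,s_k]]\big]-\big[t_k,[t_k,[W,s_k]]\big].$$

The first term vanishes because $c$ is central. The second vanishes by $(*)$. ∎

### Step 3. Similar triangles

Apply $f$ to $[t_k,[t_k,s_k]]=8i\,w_kc$. By the congruences (3) and the Claim in $\mathfrak g'$,

$$w_k\,f(c)=\operatorname{sgn}(\sigma)\,\rho^3\,w'_{\sigma(k)}\,c'\qquad(k=0,1,2).$$

Since $f(\mathfrak g^4)=\mathfrak g'^4$, the vector $f(c)$ is a non-zero multiple of $c'$. Hence $w'_{\sigma(k)}=\lambda w_k$ for some $\lambda\ne0$ independent of $k$. The triangles $w_0w_1w_2$ and $w'_0w'_1w'_2$ are therefore similar, with ratio $r=|\lambda|$.

The first triangle has side lengths $\ell,\ \ell,\ 2|b|$, where $\ell=\sqrt{9a^2+b^2}$. Comparing the repeated length and then the remaining one gives $\ell'=r\ell$ and $|b'|=r|b|$. This holds also for degenerate and equilateral triangles. It follows that $|a'|=r|a|$, and the Theorem is proved. ∎

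## 4. Proof of the Corollary

This deduction is the standard one, as in [1]. It uses three classical results.

- A simply connected nilpotent Lie group $G$ has a cocompact lattice $\Gamma$ if its Lie algebra $\mathfrak n$ has a basis with rational structure constants (Mal'cev [5]).
- The inclusion of $(\bigwedge\mathfrak n^*,d)$ in the de Rham complex of $\Gamma\backslash G$ induces an isomorphism in cohomology (Nomizu [6]). As $\mathfrak n$ is nilpotent, this makes $(\bigwedge\mathfrak n^*,d)$ a real minimal model of $\Gamma\backslash G$.
- The real homotopy type determines the real minimal model up to isomorphism (Sullivan [7]).

For each rational $a\ge0$ we thus obtain a nilmanifold $N_a$ with Lie algebra $\mathfrak g_{a,1}$, and $J_{a,1}$ descends to it. An isomorphism between the minimal models of $N_a$ and $N_{a'}$ is, in degree one, dual to an isomorphism of their Lie algebras. By the Theorem it forces $a=a'$. ∎

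## Appendix. The Hermitian metrics

Let $F$ be the fundamental form of a Hermitian metric in complex dimension 4. The metric is *balanced* if $dF^3=0$, and *$k$-th Gauduchon* if $\partial\bar\partial F^k\wedge F^{3-k}=0$. The following statement contains [1, Theorems 5.2 and 5.3]. Balanced metrics for all non-nilpotent complex structures in real dimension 8 are studied in [8].

**Proposition.** Each $(\mathfrak g_{a,b},J_{a,b})$ has a balanced metric, and a metric that is $k$-th Gauduchon for $k=1,2,3$. Hence so does each $(N_a,J_{a,1})$.

*Proof.* All forms below are left-invariant. A nilpotent Lie algebra is unimodular, so every 7-form is closed. For a volume form $\nu$, Cartan's formula then gives $d(\iota_X\iota_Y\nu)=\iota_{[X,Y]}\nu$.

*The balanced metric.* Let $Z_j=X_j+iY_j$ be a unitary basis of $\mathfrak h$, with $X_j,Y_j$ real. Then $F^3$ is a non-zero multiple of $\sum_j\iota_{X_j}\iota_{Y_j}\nu$. This gives the well-known criterion that the metric is balanced if and only if $\sum_j[X_j,Y_j]=0$. Declare the basis $A+iC,\ B+iaD,\ C,\ D$ to be unitary. The sum is

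$$[x-q,\,y+p]+[u-2ac,\,v+az]+[p,q]+[z,2c]=(2aq+2c)-(2c+2aq)=0 .$$

*The $k$-th Gauduchon metric.* We look for a change of sign, an idea used for these metrics by Fu, Wang and Wu [9]. The real form

$$\Omega=de^8=e^{16}+e^{27}-2e^{45}-2b\,(e^{14}+e^{25})$$

has type $(1,1)$, because $e^8$ vanishes on $[\mathfrak h,\mathfrak h]=\langle B,C\rangle$. It is a non-degenerate form on the $J_{a,b}$-invariant space $E=\langle x,y,u,v,p,q\rangle$, and it is indefinite since $\Omega(C,\bar C)=0$. So

$$\Omega=\pm(\varphi_1+\varphi_2-\varphi_3),\qquad \varphi_j=i\,\theta_j\wedge\bar\theta_j,$$

for some basis $\theta_1,\theta_2,\theta_3$ of $(1,0)$-forms on $E$, extended by zero on $z$ and $c$.

Complete this basis with the $(1,0)$-form $\theta_4=2e^3-ie^8$, and put $\varphi_4=i\,\theta_4\wedge\bar\theta_4$. From $d\theta_4=-i\Omega$ we get $i\partial\bar\partial\varphi_4=-\Omega^2$. For $\tau,R>0$ consider the metric

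$$F=\varphi_1+\varphi_2+\tau\varphi_3+R\varphi_4 .$$

For fixed $\tau$ and $R\to\infty$,

$$
\begin{aligned}
i\partial\bar\partial F\wedge F^2&=-2R^2\,\Omega^2\wedge(\varphi_1+\varphi_2+\tau\varphi_3)\wedge\varphi_4+O(R)\\
&=\big(4(2-\tau)R^2+O(R)\big)\,\varphi_1\wedge\varphi_2\wedge\varphi_3\wedge\varphi_4 .
\end{aligned}
$$

For large $R$ the real coefficient has opposite signs at $\tau=1$ and $\tau=3$. So $\partial\bar\partial F\wedge F^2=0$ for some $\tau\in(1,3)$, which is the case $k=1$.

The 7-form $\bar\partial F^3$ is closed, so

$$0=\partial\bar\partial F^3=3\,\partial\bar\partial F\wedge F^2+6\,\partial F\wedge\bar\partial F\wedge F .$$

This is the case $k=3$, and it also shows that $\partial F\wedge\bar\partial F\wedge F=0$. Finally,

$$\partial\bar\partial F^2\wedge F=2\,\partial\bar\partial F\wedge F^2+2\,\partial F\wedge\bar\partial F\wedge F=0,$$

which is the case $k=2$. ∎
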